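\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Br}{\mathscr{B}^{\rho}(E)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dom}{\operatorname{dom}}

\title{Strong Markov realizations of\\ generalized Feller semigroups}
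\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuchiero, M\"ollmann and Teichmann associate with every conservative generalized Feller semigroup a process which is Markov at deterministic times and for Baire sets. Without any further hypothesis, we extend their measure so that the canonical process is strongly Markov, for Borel sets, at every finite stopping time at which the weight has a finite lower limit from the right. This condition is necessary in every realization. For quasi-contractive semigroups it always holds, and each function in $\Br$ is almost surely c\`adl\`ag along the process. The paths themselves can then be taken c\`adl\`ag if $\kappa$ functions separate points and $\{0,1\}^\kappa$ is not a union of $\kappa$ null sets. The condition on $\kappa$ is sharp for $\kappa<\aleph_\omega$ and for $\kappa\ge2^{\aleph_0}$. In particular, some Feller semigroup on a compact Hausdorff space has no right continuous realization, and the case $\kappa=\aleph_1$ is independent of ZFC. We also show that no weaker norm bound can replace quasi-contractivity.
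\end{abstract}

\tableofcontents

\section{Introduction}

A Feller semigroup on a locally compact space with a countable base gives rise to a strong Markov process with c\`adl\`ag paths. \emph{Generalized Feller semigroups}, which go back to \cite{RoS,DoT}, are designed for state spaces outside this class, such as those of stochastic partial differential equations and of Markovian lifts of Volterra processes \cite{CuT}. The state space $E$ only has to be completely regular and to carry a weight $\rho$ with compact sublevel sets. The semigroup acts on the closure $\Br$ of $C_b(E)$ in the weighted supremum norm.

The basic existence result is due to Cuchiero, M\"ollmann and Teichmann \cite[Theorem 3.3]{CMT}, following \cite[Theorem 2.11]{CuT}. If $P(t)1=1$, it provides a measure $\PP_\nu$ under which the canonical process $\lambda$ satisfies
\[
\EE_\nu[f(\lambda_t)\mid\cF_s]=P(t-s)f(\lambda_s),\qquad f\in\Br,\quad s\le t.
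\]
No countability assumption is needed, but the conclusion is limited to deterministic times and to Baire sets, see \cite[Remark 3.2]{CMT}. For instance, in a non-separable Hilbert space with its weak topology, neither points nor balls are Baire sets. A c\`adl\`ag version is obtained in \cite[Theorem 3.4]{CMT} under four more assumptions: quasi-contractivity, Baire measurability of $\rho$, continuity of $t\mapsto P(t)\rho(x)$, and a countable family of functions separating points.

The closest later work that we know of is by Beznea, C\^impean and R\"ockner \cite{BCR24}. They construct c\`adl\`ag and Hunt processes from Lyapunov functions. Their topologies may be non-metrizable, but the underlying measurable space is Lusin and hence countably separated. The purpose of this article is to obtain the strong Markov property in the full generality of \cite[Theorem 3.3]{CMT}, and to determine what is needed for regular paths.

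Our main result is Theorem~\ref{thm:main}. Call a finite stopping time $T$ \emph{tame} if $\liminf_{q\downarrow T}\rho(\lambda_q)<\infty$ almost surely, with $q$ rational. We extend $\PP_\nu$ to a larger $\sigma$-algebra so that, for every tame $T$, the variable $\lambda_T$ is Borel measurable with a Radon law and the \emph{strong Markov property holds at $T$ for all Borel functions}. The hypotheses are exactly those of \cite[Theorem 3.3]{CMT}. The class of stopping times is optimal, since no realization is strongly Markov at a time which is not tame.

The classical proof of the strong Markov property uses right continuous paths, and we shall see that these need not exist. We work instead on the Stone space of $\PP_\nu$, where each tame stopping time $T$ determines a continuous map $Z[T]$, the natural candidate for the position at time $T$. The difficulty is to make all these maps the values of one process. We show by a differentiation argument that the required identities hold, for countably many stopping times at once, on a set of outer measure one. Extending a measure to such sets is an idea of Doob \cite{Doob}, and the use of Radon measures on compact sample spaces goes back to Kakutani and Nelson \cite{Nel}. For related outer measure results on Markov processes in metric spaces see Fremlin \cite[\S455]{Fre}, and for the measurability problems of such representations see Dudley \cite{Dud}.

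We then turn to paths. Theorem~\ref{thm:scalar} gives necessary and sufficient conditions for $f(\lambda)$ to be almost surely c\`adl\`ag for each $f\in\Br$. Of the four assumptions above, quasi-contractivity alone suffices, and it makes every finite stopping time tame. In Theorem~\ref{thm:cadlag} we obtain c\`adl\`ag paths in $E$ if, in addition, $\kappa$ functions separate points and $\{0,1\}^\kappa$ is not a union of $\kappa$ null sets. For countable $\kappa$ this is close to the results of \cite{BCR24}. Separation is only required on the set where the process lives, so non-separable reflexive Banach spaces are covered as well.

Section~\ref{sec:ex} shows that the remaining hypotheses are needed. A bound $\|P(t)\|\le1+m(t)$ guarantees a strong Markov realization only if it already implies quasi-contractivity (Proposition~\ref{prop:age}). In Theorem~\ref{thm:counter} we construct a \emph{Feller semigroup on a compact Hausdorff space} and a starting point such that, in every realization, almost every path has no right limit at any time. The same construction shows that our condition on $\kappa$ is necessary when $\kappa<\aleph_\omega$ or $\kappa\ge2^{\aleph_0}$. We do not settle its necessity for all cardinals in between, if there are any.

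\subsection{Notation and conventions}

All topological spaces are Hausdorff. We write $\cB(E)$ for the Borel $\sigma$-algebra, $\cB(E)^{\R_+}$ for the product $\sigma$-algebra on $E^{\R_+}$, and $\lambda$ for the canonical process. A finite Borel measure is \emph{Radon} if it is inner regular with respect to compact sets. We identify $C_b(E)$ with $C(\beta E)$, where $\beta E$ is the Stone--\v{C}ech compactification. The letter $q$ always denotes a non-negative rational number, and $q\downarrow t$ includes $q>t$. A filtration satisfies the \emph{usual conditions} if it is complete and right continuous. A stopping time is \emph{finite} if it is almost surely finite. For a random time $S$ we put
\[
S^{(n)}:=2^{-n}(\lfloor 2^nS\rfloor+1).
\]
Finally, $\kappa$ is an infinite cardinal, $\{0,1\}^\kappa$ carries the completed fair coin tossing measure, and $\N=\{1,2,\dots\}$.

\section{Preliminaries from generalized Feller theory}

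Throughout, $(E,\rho)$ is a \emph{weighted space}: $E$ is completely regular, $\rho:E\to(0,\infty)$, and all sets $K_R:=\{\rho\le R\}$ are compact. After scaling we may assume $\rho\ge1$. The Banach space $\Br$ is the closure of $C_b(E)$ for $\|f\|_\rho:=\sup|f|/\rho$. Its elements are continuous on each $K_R$.

A \emph{generalized Feller semigroup} is a semigroup $(P(t))_{t\in\R_+}$ of positive bounded operators on $\Br$, with $P(0)=\mathrm{Id}$, such that $\|P(t)\|$ is bounded near $0$ and $P(t)f\to f$ pointwise as $t\downarrow0$. It is \emph{quasi-contractive} if $\|P(t)\|\le e^{\beta t}$ for some $\beta$ and all $t$. We fix a generalized Feller semigroup which is \emph{conservative}, that is, $P(t)1=1$. We also fix an \emph{initial distribution} $\nu$, by which we mean a Radon probability measure with $\int\rho\,d\nu<\infty$.

We use the following results of \cite{DoT}, see also \cite[Theorem 2.8, Lemma 2.9, Remark 2.10]{CMT}. The semigroup is strongly continuous, so its generator $A$ is densely defined. There are Radon probability measures $p(t)(x,\cdot)$ with $P(t)f(x)=\int f(y)\,p(t)(x,dy)$. This formula defines $P(t)g$ for Borel functions $g\ge0$, and
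\[
P(t)\rho\le\|P(t)\|\,\rho\le c_a\,\rho\quad\text{for }t\le a,\qquad c_a:=\sup_{t\le a}\|P(t)\|<\infty .
\]

We also need some standard facts on a Radon measure $\mu$ on $E$. It is determined by its integrals on $C_b(E)$, and every Borel indicator function is an $L^1(\mu)$-limit of continuous $[0,1]$-valued functions. If $(g_i)$ is an upward directed family of non-negative functions which are lower semicontinuous on each $K_R$, then
\begin{equation}\label{eq:tau}
\int\sup_i g_i\,d\mu=\sup_i\int g_i\,d\mu .
\end{equation}
Indeed, this holds on each $K_R$, and one lets $R\to\infty$. The same is true on $\R_+\times E$, with $\R_+\times K_R$ in place of $K_R$. By complete regularity, a lower semicontinuous $g\ge0$ on $E$ is the supremum of the directed family $\{f\in C_b(E):0\le f\le g\}$.

The first lemma removes the restriction to Baire sets from \cite[Proposition 2.11]{CMT}.

\begin{lemma}\label{lem:kernel}
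\textup{(i)} For Borel $g\ge0$, the map $(t,x)\mapsto P(t)g(x)$ is $\cB(\R_+)\otimes\cB(E)$-measurable. If $g$ is lower semicontinuous, it is lower semicontinuous on each $\R_+\times K_R$.

\textup{(ii)} If $\mu$ is a Radon measure on $\R_+\times E$, then $\mu p:=\int p(t)(x,\cdot)\,\mu(dt,dx)$ is a Radon measure on $E$.

\textup{(iii)} $P(s)P(t)g=P(s+t)g$ for all Borel $g\ge0$.
\end{lemma}

\begin{proof}
(i) For $f\in C_b(E)$, strong continuity makes $P(t)f(x)$ jointly continuous on $\R_+\times K_R$. The second assertion follows from \eqref{eq:tau}. As $\R_+$ has a countable base, $\cB(\R_+\times E)=\cB(\R_+)\otimes\cB(E)$. The first assertion thus holds for indicators of open sets, and in general by a monotone class argument.

(ii) For open $O$, two applications of \eqref{eq:tau} give $\mu p(O)=\sup\int f\,d(\mu p)$, the supremum being over continuous $f$ with $0\le f\le1_O$. Each set $\{f>0\}\subset O$ is $\sigma$-compact. So open sets can be approximated in measure from inside by compact sets, and the same holds for closed sets, which are $\sigma$-compact. The Borel sets which have this property together with their complements form a $\sigma$-algebra.

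(iii) At each $x$, both sides are integrals against Radon measures, by (ii), and they agree on $C_b(E)$.
\end{proof}

By Lemma~\ref{lem:kernel}, $\nu$ and the kernels $p(t)$ define consistent finite dimensional distributions with Radon one dimensional marginals. For such a family the Kolmogorov extension theorem holds \cite[Theorem 15.26]{AlB}. It gives a measure $\PP_\nu$ on $\cB(E)^{\R_+}$ under which $\lambda$ is Markov with kernels $p(t)$. A law on $\cB(E)^{\R_+}$ with Radon one dimensional marginals is determined by the expectations of products $\prod_i f_i(\lambda_{t_i})$ with $f_i\in C_b(E)$. Hence $\PP_\nu$ is the measure of \cite[Theorem 3.3]{CMT}. We call any $E$-valued process with law $\PP_\nu$ a \emph{realization}.

The second lemma is a uniform form of stochastic continuity.

\begin{lemma}\label{lem:eta}
For every $f\in\Br$,
\[
\eta_f(\delta):=\sup_{t\le\delta}\,\sup_{x\in E}\frac1{\rho(x)}\int|f(y)-f(x)|\,p(t)(x,dy)\longrightarrow0\qquad\text{as }\delta\downarrow0 .
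\]
\end{lemma}

\begin{proof}
For $f\in C_b(E)$, the functions $|f-c|$ with $|c|\le\|f\|_\infty$ form a compact subset of $\Br$. Therefore $P(t)|f-c|\to|f-c|$ in norm, uniformly in $c$. Now evaluate at $x$ with $c=f(x)$. The general case follows from $\eta_f(\delta)\le\eta_g(\delta)+(c_1+1)\|f-g\|_\rho$ for $\delta\le1$.
\end{proof}

\section{The strong Markov property}

\begin{definition}\label{def:sm}
Let $X$ be a realization, adapted to a filtration $(\cF_t)$ satisfying the usual conditions, and let $T$ be a finite stopping time. We call $X$ \emph{strongly Markov at $T$} if the following holds for every finite $\cF_T$-measurable $S\ge T$. The map $X_S$ is measurable from $\cF_S$ to $\cB(E)$, its law is Radon, and
\begin{equation}\label{eq:sm}
\EE[g(X_S)\mid\cF_T]=P(S-T)g(X_T)\quad\text{a.s., for every Borel }g\ge0 .
\end{equation}
We call $T$ \emph{tame} if $\rho_T:=\liminf_{q\downarrow T}\rho(X_q)<\infty$ almost surely.
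\end{definition}

The choice $S=T+t$ gives the most familiar form of \eqref{eq:sm}. Deterministic times are tame by Fatou's lemma, because $\EE[\rho(X_q)]\le c_a\int\rho\,d\nu$ for $q\le a$. Hence so are rational-valued stopping times. In particular, the following theorem contains \cite[Theorem 3.3]{CMT}.

\begin{theorem}\label{thm:main}
Let $(P(t))_{t\in\R_+}$ be a conservative generalized Feller semigroup on an arbitrary weighted space, and let $\nu$ be an initial distribution. There are an extension $\bar\PP_\nu$ of $\PP_\nu$ to a $\sigma$-algebra $\mathcal G\supset\cB(E)^{\R_+}$ and a filtration $(\mathcal G_t)$ satisfying the usual conditions, to which $\lambda$ is adapted, such that for every finite stopping time $T$
\[
\lambda\text{ is strongly Markov at }T\quad\Longleftrightarrow\quad T\text{ is tame}.
\]
The implication from left to right holds for every realization and every filtration as in Definition~\ref{def:sm}.
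\end{theorem}

\begin{proof}
If $X$ is strongly Markov at $T$, then $\EE[\rho(X_{T^{(n)}})\mid\cF_T]\le c_1\rho(X_T)<\infty$. So $T$ is tame by the conditional Fatou lemma.

The construction takes five steps. We first move the process to a compact sample space. In Steps 2 and 3 we define a position $Z[T]$ for each tame $T$ and prove \eqref{eq:sm} for these positions. Step 4 shows that they are compatible with a single process, and in Step 5 we extend the measure.

\medskip
\emph{Step 1: the Stone space.} Let $(\Omega,\cF,\PP)$ be the Stone space of $\PP_\nu$. Its properties (S1)--(S3) are listed in Appendix~\ref{app:stone}. By (S3), the homomorphism $f\mapsto f(\lambda_t)$ on $C_b(E)$ corresponds to a continuous map $Z_t:\Omega\to\beta E$. The laws of $Z_t$ and $\lambda_t$ are Radon measures on $\beta E$ with the same integrals, so they coincide. In particular $Z_t\in E$ almost surely. Products of continuous functions have the same expectations for $Z$ and $\lambda$, so $Z$ has the finite dimensional distributions of $\lambda$. We put $\rho:=\infty$ on $\beta E\setminus E$.

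Let $(\cF_t)$ be the usual augmentation of the natural filtration of $Z$. For $f\in\Br$ and $s<r<t$, the $L^1$-distance between $P(t-r)f(Z_r)$ and $P(t-s)f(Z_s)$ is at most
\[
\|P(t-r)f-P(t-s)f\|_\rho\,\EE[\rho(Z_r)]+\eta_{P(t-s)f}(r-s)\,\EE[\rho(Z_s)] .
\]
This tends to $0$ as $r\downarrow s$, so backward martingale convergence gives
\begin{equation}\label{eq:markov}
\EE[f(Z_t)\mid\cF_s]=P(t-s)f(Z_s).
\end{equation}

For $f\in\dom(A)$ the process $f(Z)$ has a c\`adl\`ag version $Y^f$, as in \cite[Theorem 3.4(i)]{CMT}. Indeed, write $f=(\beta-A)^{-1}g$ with $\beta$ large. By \eqref{eq:markov}, the processes $e^{-\beta t}((\beta-A)^{-1}g^\pm)(Z_t)$ are supermartingales with continuous expectation, and these have c\`adl\`ag versions \cite[Theorem II.2.9]{ReY}.

\medskip
\emph{Step 2: the position at a tame time.} Enumerate the non-negative rationals as $q_1,q_2,\dots$ and put
\begin{equation}\label{eq:L}
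\bar\nu:=\sum_k2^{-k}\,\PP_\nu\circ\lambda_{q_k}^{-1},\qquad L_R:=\operatorname{supp}\bar\nu(\,\cdot\cap K_R),\qquad L:=\bigcup_{R\in\N}L_R .
\end{equation}
The measure $\bar\nu$ is Radon and $L_R\subset K_R$ is compact. Almost surely, for all $q$ and $R\in\N$, the inequality $\rho(Z_q)\le R$ implies $Z_q\in L_R$.

Let $T$ be tame and $\ell:=\lfloor\rho_T\rfloor+1$. Let $\sigma_n$ be the first $q_k$ in $(T,T+1/n)$ with $\rho(Z_{q_k})\le\ell$. For $f\in\dom(A)$ we have $f(Z_{\sigma_n})\to Y^f_T$ almost surely. Now $|f(Z_{\sigma_n})|\le\ell\|f\|_\rho$ and $\dom(A)$ is dense. Hence
\[
H_T(f):=\lim_n f(Z_{\sigma_n})
\]
exists almost surely and is $\cF_T$-measurable for every $f\in\Br$. On $C_b(E)$, the map $H_T$ is a unital algebra homomorphism into $L^\infty(\PP)$. By (S3) there is a continuous map $Z[T]:\Omega\to\beta E$ with $f(Z[T])=H_T(f)$ for $f\in C_b(E)$. If $f$ vanishes on $L_R$, then $H_T(f)=0$ almost surely on $\{\ell=R\}$. So $Z[T]\in L_\ell$ almost surely, again by (S3). By density, $f(Z[T])=H_T(f)$ almost surely for all $f\in\Br$. In particular, each of the following holds almost surely:
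\begin{equation}\label{eq:ZT}
Z[T]\in L,\qquad\rho(Z[T])\le\rho_T+1,\qquad f(Z[T])=Y^f_T\quad(f\in\dom(A)).
\end{equation}
The law of $Z[T]$ is Radon, as $Z[T]$ is continuous. Approximating Borel indicators in $L^1$ by continuous functions shows that $Z[T]$ is $\cF_T$-measurable.

Suppose that $Z',Z'':\Omega\to\beta E$ are continuous and almost surely $E$-valued, and that $f(Z')=f(Z'')$ almost surely on an event $G$ for each $f\in\dom(A)$. The same then holds for $f\in C_b(E)$. By (S2), $Z'=Z''$ everywhere on the clopen version of $G$. Consequently
\begin{equation}\label{eq:local}
Z[t]=Z_t,\qquad Z[S]=Z[T]\ \text{ a.s.\ on }\{S=T\}\ \text{ for tame }S,T .
\end{equation}

\medskip
\emph{Step 3: the Markov property of the positions.} Let $T$ be tame and let $S\ge T$ be finite and $\cF_T$-measurable. We claim that $S$ is tame and that
\begin{equation}\label{eq:smZ}
\EE[g(Z[S])\mid\cF_T]=P(S-T)g(Z[T])\qquad\text{for Borel }g\ge0 .
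\end{equation}
For tame $S$ it suffices to check \eqref{eq:smZ} on $C_b(E)$. Indeed, let $G\in\cF_T$. By (S1), the law of $(S-T,Z[T])$ under $\PP(\,\cdot\cap G)$ is Radon. By Lemma~\ref{lem:kernel}(ii), integrating either side of \eqref{eq:smZ} over $G$ therefore gives the integral of $g$ against a Radon measure.

Fix $f\in C_b(E)$ and $u>0$, and let $M$ be the c\`adl\`ag version of the martingale $\EE[f(Z_u)\mid\cF_t]$. By \eqref{eq:markov}, $M_{\sigma_n}=P(u-\sigma_n)f(Z_{\sigma_n})$ on $\{\sigma_n<u\}$. The set $\{P(s)f:s\ge0\}$ is separable and $\rho(Z_{\sigma_n})\le\ell$. So almost surely $h(Z_{\sigma_n})\to h(Z[T])$ for all $h$ in this set simultaneously. With strong continuity and optional sampling we get
\[
\EE[f(Z_u)\mid\cF_T]=M_T=P(u-T)f(Z[T])\qquad\text{on }\{T<u\}.
\]
Summing over the values of $S^{(n)}$ and using \eqref{eq:local} proves \eqref{eq:smZ} for $S^{(n)}$. For $g=\rho$ it gives
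\[
\EE[\rho(Z_{S^{(n)}})\mid\cF_T]\le c_{S-T+1}\,\rho(Z[T])<\infty .
\]
Thus $S$ is tame and the sequence $\rho(Z_{S^{(n)}})$ is bounded in probability. The convergence $f(Z_{S^{(n)}})\to f(Z[S])$ holds almost surely for $f\in\dom(A)$ by \eqref{eq:ZT}, hence in probability for $f\in C_b(E)$. Letting $n\to\infty$ proves the claim.

As $f(Z[T])$ is $\cF_T$-measurable, \eqref{eq:smZ} implies, for $f\in C_b(E)$,
\begin{equation}\label{eq:increment}
\EE\big[\,|f(Z[S])-f(Z[T])|\ \big|\ \cF_T\big]\le\eta_f(\delta)\,\rho(Z[T])\qquad\text{on }\{S-T\le\delta\}.
\end{equation}

\medskip
\emph{Step 4: compatibility.} We show that, for every sequence $(T_k)$ of tame stopping times, the possibly non-measurable set
\[
W((T_k)):=\{\omega:\ T_k(\omega)<\infty\text{ and }Z_{T_k(\omega)}(\omega)=Z[T_k](\omega)\text{ for all }k\}
\]
meets every event $C$ of positive probability. By (S1) and (S2), we may assume that the $T_k$ are continuous and that $C$ is clopen. For finite $F\subset C_b(E)$ write $d_F(x,y):=\sum_{f\in F}|f(x)-f(y)|$. For a sequence $\mathbf t=(t_k)$ in $\R_+$, consider the closed sets
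\[
\Gamma(\mathbf t,n,F,\varepsilon):=\big\{|T_k-t_k|\le\varepsilon\text{ and }d_F(Z[T_k],Z_{t_k})\le\varepsilon\text{ for all }k\le n\big\}.
\]
It suffices to prove, for each $n$, that for almost every $\omega_0\in C$ the sequence $\mathbf t=(T_k(\omega_0))$ satisfies
\begin{equation}\label{eq:goal}
\PP\big(C\cap\Gamma(\mathbf t,n,F,\varepsilon)\big)>0\qquad\text{for all }F\text{ and all }\varepsilon>0 .
\end{equation}
For then one $\mathbf t$ works for all $n$. The compact sets $C\cap\Gamma(\mathbf t,n,F,\varepsilon)$ are non-empty and directed downwards, so they have a common point, and this point lies in $W((T_k))$.

Fix $n$. Up to a null set, $C$ is a countable union of events $C'$ on which the order relations among $T_1,\dots,T_n$ are fixed and $\rho(Z[T_k])\le R$ for $k\le n$, with some constant $R\ge\int\rho\,d\nu$. If $T_i=T_j$ on $C'$, one of the two indices may be dropped by \eqref{eq:local}. After relabelling we may thus assume $T_1<\dots<T_n$ on $C'$.

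For almost every $\omega_0\in C'$, the point $(t_1,\dots,t_n)$ has the property in Lemma~\ref{lem:boxes} for the event $C'$, with some set $\cA\subset\{1,\dots,n\}$. The exceptional set does not depend on $F$ or $\varepsilon$. Now fix $F$ and $\varepsilon$. We may assume that $\varepsilon$ is smaller than $1$ and than half of each gap $t_{k+1}-t_k$. Put
\[
\eta:=\sum_{f\in F}\eta_f,\qquad\theta:=\varepsilon^{-1}R\,(1+c_{t_n})\,\eta .
\]
Then $\theta(0+)=0$ by Lemma~\ref{lem:eta}. Let $I_k=[a_k,b_k]$, $\delta_k$ and $B_k$ be as in Lemma~\ref{lem:boxes}, and put
\[
G_0:=\Omega,\qquad G_k:=B_k\cap\{\rho(Z[T_i])\le R\text{ for }i\le k\}.
\]
Since $b_i<a_k$ for $i<k$, we have $G_k\in\cF_{T_k}$ and $G_{k-1}\in\cF_{t_k}$. Inequality \eqref{eq:increment} with $T=T_k$ and $S=T_k\vee b_k$ gives
\begin{equation}\label{eq:err1}
\EE\big[1_{G_k}\,d_F(Z[T_k],Z_{b_k})\big]\le R\,\eta(\delta_k)\,\PP(B_k).
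\end{equation}
If $k\notin\cA$, then $b_k=t_k$. If $k\in\cA$, we also apply \eqref{eq:increment} with $T=t_k$ and $S=b_k$, and obtain
\begin{equation}\label{eq:err2}
\EE\big[1_{G_{k-1}}d_F(Z_{t_k},Z_{b_k})\big]\le\eta(\delta_k)\,\EE\big[1_{G_{k-1}}\rho(Z_{t_k})\big]\le c_{t_n}R\,\eta(\delta_k)\,\PP(B_{k-1}).
\end{equation}
The last inequality uses \eqref{eq:smZ} at $T_{k-1}$ if $k>1$, and $R\ge\int\rho\,d\nu$ if $k=1$.

The event $C'\cap B_n$ is contained in every $G_k$. By \eqref{eq:err1}, \eqref{eq:err2} and Markov's inequality,
\[
\PP\Big(C'\cap B_n\cap\Big\{\max_{k\le n}d_F(Z[T_k],Z_{t_k})>\varepsilon\Big\}\Big)\le\sum_{k\notin\cA}\theta(\delta_k)\PP(B_k)+\sum_{k\in\cA}\theta(\delta_k)\PP(B_{k-1}).
\]
By Lemma~\ref{lem:boxes}, the right hand side is strictly smaller than $\PP(C'\cap B_n)$. On $B_n$ we have $|T_k-t_k|\le\varepsilon$ for $k\le n$, so \eqref{eq:goal} follows.

\medskip
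\emph{Step 5: the extension.} Let $\cI$ consist of all subsets of sets $N\cup(\Omega\setminus W((T_k)))$, where $N$ is null and $(T_k)$ is a sequence of tame stopping times. This is a $\sigma$-ideal. By Step 4 it contains no event of positive probability. Let $(\bar\cF,(\bar\cF_t),\bar\PP)$ be the extension from Lemma~\ref{lem:ideal}, in which the members of $\cI$ are null.

Fix $x_0\in E$. Put $X_t:=Z_t$ where $Z_t\in E$, and $X_t:=x_0$ elsewhere. Then
\begin{equation}\label{eq:glue}
X_T=Z[T]\quad\bar\PP\text{-a.s., for every tame }T .
\end{equation}
By Lemma~\ref{lem:ideal}, stopping times and their $\sigma$-algebras are unchanged up to $\bar\PP$-null sets. So Steps 2 and 3 show that $X$ is an adapted realization which is strongly Markov at every tame $(\bar\cF_t)$-stopping time.

Finally, regard $X$ as a map into $E^{\R_+}$ and put
\[
\mathcal G:=\{B:X^{-1}B\in\bar\cF\},\qquad\mathcal G_t:=\{B:X^{-1}B\in\bar\cF_t\},\qquad\bar\PP_\nu:=\bar\PP\circ X^{-1}.
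\]
The usual conditions are inherited. If $T$ is a $(\mathcal G_t)$-stopping time, then $T\circ X$ is an $(\bar\cF_t)$-stopping time, and $B\in\mathcal G_T$ if and only if $X^{-1}B\in\bar\cF_{T\circ X}$. All assertions therefore pass from $X$ to $\lambda$.
\end{proof}

\section{Path properties}

We keep the notation of the preceding proof. The next result identifies exactly when the processes $f(\lambda)$ have the c\`adl\`ag versions obtained in \cite[Theorem 3.4(ii)]{CMT}. Building the function $V$ in (d) from exit probabilities is a standard device of potential theory, compare \cite{LyR,BeB}. The proof that (b) implies (a) is the argument behind Banach's principle.

\begin{theorem}\label{thm:scalar}
In the setting of Theorem~\ref{thm:main} the following are equivalent.
\begin{enumerate}
\item[(a)] $\sup_{q\le a}\rho(\lambda_q)<\infty$ holds $\PP_\nu$-a.s.\ for every $a>0$.
\item[(b)] For every $f\in\Br$, the process $f(\lambda)$ has a c\`adl\`ag version under $\PP_\nu$.
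\item[(c)] The extension in Theorem~\ref{thm:main} can be chosen so that $\rho(\lambda)$ is a.s.\ locally bounded and, for every $f\in\Br$, the process $f(\lambda)$ is itself a.s.\ c\`adl\`ag.
\item[(d)] There are $\beta\in\R$ and a lower semicontinuous $V:E\to[1,\infty]$ such that $\int V\,d\nu<\infty$, $P(t)V\le e^{\beta t}V$ for all $t$, and $\rho$ is bounded on $\{V\le c\}$ for each $c<\infty$.
\end{enumerate}
In this case the process in \textup{(c)} is strongly Markov at every finite stopping time. Moreover, $f(\lambda_{T_n})\to f(\lambda_T)$ a.s.\ for every $f\in\Br$ and all finite stopping times $T_n\uparrow T$. The conditions hold for every $\nu$ if the semigroup is quasi-contractive.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(c). By (a), all finite stopping times are tame. Let $f\in\Br$ and choose $f_k\in\dom(A)$ with $f_k\to f$. By (a), the processes $Y^{f_k}$ converge locally uniformly, almost surely. The limit $Y^f$ is c\`adl\`ag and adapted, and
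\begin{equation}\label{eq:Yall}
Y^f_T=f(Z[T])\quad\text{a.s., for every finite stopping time }T .
\end{equation}
Let $C$ be the clopen version of $\{\sup_{q\le a+1}\rho(Z_q)\le R\}$. For $t\le a$, the closed set $\{Z_t\in K_{R+1}\}$ contains almost all of $C$ by \eqref{eq:ZT}, hence all of $C$ by (S2). So outside a single null set, $X_t=Z_t$ for all $t$ and $\rho(X)$ is locally bounded.

Let $f\in C_b(E)$ and $\varepsilon>0$. The finite stopping times
\[
S_0:=0,\qquad S_{j+1}:=(S_j+1)\wedge\inf\{t>S_j:|Y^f_t-Y^f_{S_j}|>\varepsilon\}
\]
increase to $\infty$ almost surely. Replace them by their continuous versions. For every $t$ and $j$, the set
\[
\{S_j<t<S_{j+1},\ |f(Z_t)-f(Z[S_j])|>\varepsilon\}
\]
is open, and it is null by \eqref{eq:Yall}. Hence it is empty. At the times $S_j$ we use \eqref{eq:glue}. It follows that, $\bar\PP$-almost surely, $f(X)$ is uniformly within $\varepsilon$ of the c\`adl\`ag function $\sum_jf(Z[S_j])1_{[S_j,S_{j+1})}$. Taking $\varepsilon=1/n$ shows that $f(X)$ is almost surely c\`adl\`ag. This extends to $f\in\Br$ by locally uniform approximation, and it passes from $X$ to $\lambda$.

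(c)$\Rightarrow$(b). Take $\lim_{q\downarrow t}f(\lambda_q)$. The events that $f(\lambda)$ has one-sided limits along the rationals everywhere, and that this limit equals $f(\lambda_t)$ for a given $t$, belong to $\cB(E)^{\R_+}$. By (c) they have probability one.

(b)$\Rightarrow$(a). Put $\Theta(f):=\sup_{q\le a}|f(\lambda_q)|$ and fix $\varepsilon>0$. The sets $\{f:\PP_\nu(\Theta(f)>n)\le\varepsilon\}$, $n\in\N$, are closed by Fatou's lemma and cover $\Br$ by (b). By Baire's theorem one of them contains a ball. As $\Theta$ is sublinear and even, there is $c$ with $\PP_\nu(\Theta(f)>c)\le2\varepsilon$ whenever $\|f\|_\rho\le1$. Applying \eqref{eq:tau} to the functions $\rho\wedge j$, we find $f_k\in C_b(E)$ with $0\le f_k\le\rho$ and $f_k\uparrow\rho$ $\bar\nu$-almost everywhere. Thus $\PP_\nu(\sup_{q\le a}\rho(\lambda_q)>c)\le2\varepsilon$.

(d)$\Rightarrow$(a). The non-negative supermartingale $e^{-\beta t}V(\lambda_t)$ is almost surely bounded on the rationals.

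(a)$\Rightarrow$(d). Fix $R$ and let $O:=E\setminus K_R$. Put $v_\emptyset:=0$ and, for finite non-empty $J\subset\R_+$,
\[
v_J(x):=\EE_{\delta_x}\Big[\max_{t\in J}e^{-t}1_O(\lambda_t)\Big].
\]
With $s:=\min J$ and $J':=(J\setminus\{s\})-s$, the Markov property gives $v_J=e^{-s}P(s)(1_O\vee v_{J'})$. A $[0,1]$-valued function which equals $1$ on $O$ and is lower semicontinuous on $K_R$ is lower semicontinuous on $E$. By induction and Lemma~\ref{lem:kernel}(i), each $v_J$ is therefore lower semicontinuous on every $K_{R'}$. For the same reason $u_R:=\sup_Jv_J$, which equals $1$ on $O$, is lower semicontinuous on $E$.

The family $(v_J)$ is directed and $e^{-t}P(t)v_J=v_{J+t}$. So \eqref{eq:tau} gives $P(t)u_R\le e^tu_R$. By \eqref{eq:tau} and \eqref{eq:ZT}, for every $a$,
\[
\int u_R\,d\nu\le e^{-a}+\PP_\nu\Big(\sup_{q\le a+1}\rho(\lambda_q)>R-1\Big).
\]
Choose $R_n\uparrow\infty$ with $\int u_{R_n}d\nu\le2^{-n}$. Then $V:=1+\sum_nu_{R_n}$ satisfies (d) with $\beta=1$, because $V>n$ outside $K_{R_n}$.

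It remains to prove the last assertions. The strong Markov property follows from Theorem~\ref{thm:main}, and in the quasi-contractive case (d) holds with $V=\rho$. Let $T_n\uparrow T$ and $f\in C_b(E)$. Applying \eqref{eq:increment} to the pairs $T_n\le T_n+\delta$ and $T\le T\vee(T_n+\delta)$ gives
\begin{align*}
\PP\big(|f(Z[T_n])-f(Z[T])|>2\varepsilon\big)\le{}&\PP(T-T_n>\delta)+2R\,\eta_f(\delta)/\varepsilon\\
&+\PP\big(\rho(Z[T_n])\vee\rho(Z[T])>R\big).
\end{align*}
Let $n\to\infty$, then $\delta\to0$, then $R\to\infty$. By (a) and \eqref{eq:ZT} we get $Y^f_{T_n}\to Y^f_T$ in probability, hence almost surely, since $Y^f$ has left limits. The case $f\in\Br$ follows by approximation.
\end{proof}

The null sets in Theorem~\ref{thm:scalar}(c) depend on $f$. To remove this dependence we consider the condition
\begin{equation}\label{eq:cov}
\{0,1\}^\kappa\text{ is not the union of }\kappa\text{ null sets}.\tag{$\mathrm N_\kappa$}
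\end{equation}
It holds for $\kappa=\aleph_0$. It fails for $\kappa\ge2^{\aleph_0}$, as the fibres over a countably infinite set of coordinates show. Under Martin's axiom it holds for all $\kappa<2^{\aleph_0}$: apply the axiom to the compact sets of positive measure, among which those avoiding a given null set are dense.

\begin{theorem}\label{thm:cadlag}
Assume the equivalent conditions of Theorem~\ref{thm:scalar}. Suppose that a family $\Phi\subset\Br$ of cardinality at most $\kappa$ separates the points of the set $L$ in \eqref{eq:L}, and that \eqref{eq:cov} holds. Then the extension in Theorem~\ref{thm:main} can be chosen so that almost all paths of $\lambda$ are c\`adl\`ag in $E$ with $\rho(\lambda)$ locally bounded, $\lambda$ is strongly Markov at every finite stopping time, and $\lambda_{T_n}\to\lambda_T$ a.s.\ for all finite stopping times $T_n\uparrow T$.
\end{theorem}

\begin{proof}
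We repeat Step 5 with the $\sigma$-ideal $\cI$ of sets which are covered by $\kappa$ null sets. Lemma~\ref{lem:cover} allows this. Outside one member of $\cI$ the following holds: for each $a$ there is $R$ with $Z_q\in L_R$ for all $q\le a$, and for all $f\in\Phi$ the path $Y^f$ is c\`adl\`ag and agrees with $f(Z)$ on the rationals.

On the compact set $L_R$, the map $(f)_{f\in\Phi}$ is a homeomorphism onto a closed subset of $\R^\Phi$. Hence $X_t:=\lim_{q\downarrow t}Z_q$ exists and defines a c\`adl\`ag path. It stays in some $L_R$ on each bounded interval, and $f(X)=Y^f$ for $f\in\Phi$. On the exceptional set let $X$ be constant.

For a finite stopping time $T$, by \eqref{eq:ZT} and \eqref{eq:Yall}, the points $X_T$ and $Z[T]$ lie in $L$ and are not separated by $\Phi$, outside a member of $\cI$. So \eqref{eq:glue} holds and the rest of Step 5 applies. If $T_n\uparrow T$, then outside a member of $\cI$ we have $Y^f_{T_n}\to Y^f_T$ for all $f\in\Phi$, and therefore $X_{T_n}\to X_T$.
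\end{proof}

\begin{remark}
If $\Phi$ is countable, only countably many null sets occur, and $\lim_{q\downarrow t}\lambda_q$ is a c\`adl\`ag version already under the completion of $\PP_\nu$. Thus Baire measurability of $\rho$ and continuity of $t\mapsto P(t)\rho(x)$ can be deleted from \cite[Theorem 3.4(iii)]{CMT}.
\end{remark}

\begin{corollary}
Let $E$ be a subset of a Banach space with the weak topology, for example a reflexive Banach space of any density with $\rho(x)=1+\|x\|^2$. Under the conditions of Theorem~\ref{thm:scalar}, the conclusion of Theorem~\ref{thm:cadlag} holds.
\end{corollary}

\begin{proof}
By a theorem of Grothendieck (see \cite{Lin}), the support of a Radon measure on a weakly compact subset of a Banach space is metrizable. So each $L_R$ is separated by countably many continuous functions, and these extend to elements of $C_b(E)$. Since the $L_R$ increase, we may take $\kappa=\aleph_0$.
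\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Optimality of quasi-contractivity}

Deleting a point that a process visits is a known way to destroy path regularity, see \cite{BCR22} and, for related examples, \cite[Section 5]{BKR}. We show that this can happen arbitrarily close to the quasi-contractive case.

\begin{proposition}\label{prop:age}
Let $m:(0,\infty)\to(0,\infty)$ be non-decreasing.

\textup{(i)} If $\liminf_{t\downarrow0}m(t)/t<\infty$, every generalized Feller semigroup with $\|P(t)\|\le1+m(t)$ for $t>0$ is quasi-contractive.

\textup{(ii)} Otherwise there are a continuous weight on $E=(0,\infty]$ and a conservative generalized Feller semigroup with this bound, such that no realization started at $\infty$ is right continuous, and none is strongly Markov at all finite stopping times.
\end{proposition}

\begin{proof}
(i) If $m(t_n)\le\beta t_n$ with $t_n\downarrow0$, then $\|P(\lfloor t/t_n\rfloor t_n)\|\le e^{\beta t}$. Now use strong continuity.

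(ii) Choose $\delta_n\downarrow0$ with $m(t)\ge2^nt$ for $t\le\delta_n$, and put
\[
\rho(x):=1+\sum_{n\ge1}(1-x/\delta_n)^+ .
\]
This function is continuous and non-increasing with $\rho(0+)=\infty$, so its sublevel sets are compact. Moreover, $\int_0^t(\rho(s)-1)\,ds\le\sum_n(t\wedge\delta_n)\le m(t)$. Let
\[
P(t)f(x):=e^{-t}f(x+t)+\int_0^te^{-s}f(s)\,ds
\]
be the semigroup of the time elapsed since the last jump of a standard Poisson process. It preserves $C_b(E)$, and $P(t)\rho\le e^{-t}\rho+1-e^{-t}+m(t)\le(1+m(t))\rho$. Also $P(t)f\to f$ pointwise for $f\in\Br$. So it is a conservative generalized Feller semigroup with the required bound.

For a realization $X$ started at $\infty$, the time $T:=\inf\{q:X_q<\infty\}$ is a finite stopping time. Almost surely $X_q=q-T$ for all $q>T$ close to $T$, since this is a property of the law on the rationals. Hence $X$ has no right limit in $E$ at $T$. Moreover $\rho_T=\infty$, so $X$ is not strongly Markov at $T$ by Theorem~\ref{thm:main}.
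\end{proof}

\subsection{Necessity of a separation condition}

Here $E$ is compact and $\rho=1$. Then $\Br=C(E)$, and a conservative generalized Feller semigroup is an ordinary Feller semigroup. It is contractive, so Theorem~\ref{thm:scalar} applies to it.

\begin{theorem}\label{thm:counter}
\textup{(i)} There are a closed set $E\subset\{0,1\}^{2^{\aleph_0}}$, a conservative Feller semigroup on $C(E)$ and a starting point such that, for every realization on any probability space, almost every path has no right limit at any $t\ge0$.

\textup{(ii)} Suppose that \eqref{eq:cov} fails and that $\kappa<\aleph_\omega$. Then there is such an example with $E\subset\{0,1\}^\kappa$ in which almost every path has no right limit at $t=0$.
\end{theorem}

\begin{proof}
The process consists of countably many clocks, each of which receives a random mark when it rings, and of many observers. Each observer reacts to certain rare marks, and almost surely does so only finitely often. Yet for any given sequence of marks, some observer reacts to all of them.

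\medskip
\emph{Step 1: the state space.} We need a cube $D$ and null sets $N_\gamma\subset D$ such that
\begin{equation}\label{eq:catch}
\text{every countable subset of }D\text{ is contained in some }N_\gamma .
\end{equation}
In case (i), take $D=\{0,1\}^\N$ and all its $2^{\aleph_0}$ countable subsets. In case (ii), cover $D=\{0,1\}^\kappa$ by $\kappa$ null sets. There is a family of at most $\kappa$ countable subsets of $\kappa$ such that each countable subset of $\kappa$ is contained in one of them. This follows by induction on $n$ for $\kappa=\aleph_n$, because countable subsets of $\omega_{n+1}$ are bounded. The corresponding countable unions of our null sets satisfy \eqref{eq:catch}.

Choose open sets $U_{\gamma,n}\supset N_\gamma$ of measure at most $2^{-n}$, each a countable union of cylinders. In case (ii), let $\Lambda$ be the set of indices $\gamma$. In case (i), let $\Lambda$ be the set of pairs $\alpha=(\gamma,B)$ with $B\subset\N$, and put $U_{\alpha,n}:=U_{\gamma,n}$ for $n\in B$ and $U_{\alpha,n}:=\emptyset$ otherwise.

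Define $\varphi_n:D\to\{0,1\}^\Lambda$ by $\varphi_n(z)(\alpha):=1_{U_{\alpha,n}}(z)$, and let $H_n$ be the closure of its range. Then
\begin{equation}\label{eq:witness}
\text{for every }h\in H_n\text{ there is }z\in D\text{ with }h\ge\varphi_n(z).
\end{equation}
Indeed, take a net with $\varphi_n(z_i)\to h$, let $z$ be a cluster point of $(z_i)$, and use that the $U_{\alpha,n}$ are open.

Add to $H_n$ an isolated point $*$, meaning that clock $n$ has not rung, and let $H:=\prod_n(H_n\cup\{*\})$. For $x\in H$, call $n$ \emph{$\alpha$-active} if $x_n\ne*$ and $x_n(\alpha)=1$. Let $E$ be the set of $(x,y)\in H\times\{0,1\}^\Lambda$ such that, whenever $x$ has an $\alpha$-active index, $y_\alpha$ is the parity of the least one. Each violation of this rule is an open condition, so $E$ is compact. The functions
\[
1_{\{x_n\ne*\}},\qquad 1_{\{n\text{ is }\alpha\text{-active}\}},\qquad y_\alpha,
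\]
which we call \emph{coordinates}, embed $E$ in a cube of the asserted size.

\medskip
\emph{Step 2: the semigroup.} For $x,w\in H$, let $(x\diamond w)_n$ be $x_n$ if $x_n\ne*$ and $w_n$ otherwise. For $e=(x,y)\in E$ put $e\cdot w:=(x\diamond w,y')\in E$. Here $y'_\alpha$ is the parity of the least $\alpha$-active index of $x\diamond w$ if there is one, and $y'_\alpha:=y_\alpha$ otherwise. Then $(e\cdot w)\cdot w'=e\cdot(w\diamond w')$.

Let $\tau_n$ be standard exponential variables and $z_n$ coin tossing samples from $D$, all independent. Put $w_n(t):=\varphi_n(z_n)$ if $\tau_n\le t$, and $w_n(t):=*$ otherwise. Define
\[
P(t)f(e):=\EE[f(e\cdot w(t))],\qquad f\in C(E).
\]
The integrand is measurable, because functions of finitely many coordinates are dense in $C(E)$. If $w'$ is an independent copy of $w$, then $w(t)\diamond w'(s)$ has the same law as $w(t+s)$, by lack of memory. This gives the semigroup property. Positivity and $P(t)1=1$ are clear.

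Let $f$ depend on finitely many coordinates of $x_1,\dots,x_j$ and on $y_\alpha$ for $\alpha$ in a finite set $F$. For $r\ge j$ let
\[
\Xi_r:=\{z_n\notin U_{\alpha,n}\text{ for all }n>r,\ \alpha\in F\},\qquad\text{so that}\quad\PP(\Xi_r)\ge1-|F|2^{-r}.
\]
On $\Xi_r$, for $\alpha\in F$, the points $x$ and $x\diamond w(t)$ have the same $\alpha$-active indices above $r$. If $x\diamond w(t)$ has an $\alpha$-active index at most $r$, then $y'_\alpha$ is the parity of the least one. If not, then $y'_\alpha=y_\alpha$, by the rule defining $E$ and the definition of $y'$. Hence $e\mapsto\EE[f(e\cdot w(t))1_{\Xi_r}]$ depends on finitely many coordinates only. Letting $r\to\infty$ shows that $P(t)f$ is a uniform limit of continuous functions.

Furthermore, $f(e\cdot w(t))=f(e)$ unless $\tau_n\le t$ for some $n$ with $n\le j$ or $z_n\in\bigcup_{\alpha\in F}U_{\alpha,n}$. Thus
\[
\|P(t)f-f\|_\infty\le2\|f\|_\infty(j+|F|)\,t .
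\]
By density, $(P(t))_{t\in\R_+}$ is a Feller semigroup on $C(E)$.

\medskip
\emph{Step 3: the paths.} Let $(x(t),y(t))$ be any realization started at $((*,*,\dots),0)$. The countably many variables $1_{\{x_n(q)\ne*\}}$ have the same joint law as the $1_{\{\tau_n\le q\}}$. So we may write, almost surely, $x_n(q)\ne*$ if and only if $\tau_n\le q$, with independent standard exponential $\tau_n$ defined on the space of the realization.

Fix a sample point with this property. Apply \eqref{eq:witness} to the countably many $x_n(q)\ne*$, and \eqref{eq:catch} to the resulting points of $D$. We obtain an index $\gamma$, depending on the sample point, such that all these points lie in $N_\gamma$.

In case (ii) it follows that $n$ is $\gamma$-active at time $q$ if and only if $\tau_n\le q$. So for $q>0$, $y_\gamma(q)$ is the parity of $n(q):=\min\{n:\tau_n\le q\}$. This variable is geometric, and each parity has probability tending to $1/2$ as $q\downarrow0$. The event that $n(q)$ has a given parity for all small $q$ is a tail event of $(\tau_n)$. Its probability is at most $1/2$, hence $0$. So almost every path has no right limit at $0$.

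In case (i), $n$ is $(\gamma,B)$-active at time $q$ if and only if $n\in B$ and $\tau_n\le q$. Almost surely, both $\{\tau_n:n\text{ even}\}$ and $\{\tau_n:n\text{ odd}\}$ are dense in $\R_+$. Given any $t\ge0$, choose $n_1<n_2<\cdots$ of alternating parity such that $\tau_{n_i}$ decreases strictly to $t$, and let $B:=\{n_1,n_2,\dots\}$. For $\tau_{n_i}<q<\tau_{n_{i-1}}$, the value $y_{(\gamma,B)}(q)$ is the parity of $n_i$. So the path has no right limit at $t$.
\end{proof}

Combining Theorems~\ref{thm:cadlag} and~\ref{thm:counter} gives the following.

\begin{corollary}\label{cor:sharp}
Let $\kappa<\aleph_\omega$ or $\kappa\ge2^{\aleph_0}$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every conservative quasi-contractive generalized Feller semigroup, on a weighted space whose points are separated by at most $\kappa$ functions of $\Br$, has a c\`adl\`ag strong Markov realization for every initial distribution.
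\item[(b)] Every conservative Feller semigroup on a closed subset of $\{0,1\}^\kappa$ has a right continuous realization from every starting point.
\item[(c)] Condition \eqref{eq:cov} holds.
\end{enumerate}
For $\kappa=\aleph_1$ these statements are false under the continuum hypothesis, and true under Martin's axiom with $2^{\aleph_0}>\aleph_1$. They are therefore independent of ZFC, if ZFC is consistent.
\end{corollary}

\begin{remark}
The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) hold for every $\kappa$. Our proof of (b)$\Rightarrow$(c) works whenever the countable subsets of $\kappa$ have a cofinal family of cardinality at most $\kappa$. We do not know whether it holds for the remaining cardinals with $\aleph_\omega\le\kappa<2^{\aleph_0}$.
\end{remark}

\appendix
\section{Appendix}

\subsection{Measure theoretic tools}\label{app:stone}

Every probability space has a \emph{Stone space} $(\Omega,\cF,\PP)$, see \cite[321J, 411P]{Fre}. Here $\Omega$ is compact and $(\cF,\PP)$ is the completion of a Radon probability measure with full support. The algebra $L^\infty$ of the given space is isomorphic to $C(\Omega)$, with expectations preserved. Every bounded random variable on $\Omega$ agrees almost surely with a continuous function. We use three consequences.
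\begin{enumerate}
\item[(S1)] Every event agrees almost surely with a clopen set. Every $[0,\infty]$-valued random variable agrees almost surely with a continuous map into $[0,\infty]$.
\item[(S2)] Open null sets are empty. Hence a closed set containing almost all of a clopen set contains all of it. By inner regularity, every event of positive probability contains a non-empty clopen set.
\item[(S3)] Every unital algebra homomorphism $H:C_b(E)\to L^\infty(\PP)=C(\Omega)$ has the form $H(f)=f(Z)$ with $Z:\Omega\to\beta E$ continuous. Let $K\subset E$ be compact. If $H(f)=0$ almost surely on an event $G$ whenever $f|_K=0$, then $Z\in K$ almost surely on $G$.
\end{enumerate}
The first part of (S3) is Gelfand duality. For the second, (S2) shows that all these functions $f(Z)$ vanish everywhere on the clopen version of $G$.

The next two lemmas are standard, and we include the short arguments.

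\begin{lemma}\label{lem:ideal}
Let $(\cF_t)$ satisfy the usual conditions. Let $\cI$ be a $\sigma$-ideal of subsets of $\Omega$ which contains all null sets and no event of positive probability. Put $\bar\cF:=\{B\triangle N:B\in\cF,\ N\in\cI\}$ and $\bar\PP(B\triangle N):=\PP(B)$, and define $\bar\cF_t$ from $\cF_t$ in the same way. Then $\bar\PP$ is a probability measure and $(\bar\cF_t)$ satisfies the usual conditions. Every $(\bar\cF_t)$-stopping time agrees $\bar\PP$-a.s.\ with an $(\cF_t)$-stopping time $T$, and $\bar\cF_T=\{B\triangle N:B\in\cF_T,\ N\in\cI\}$.
\end{lemma}

\begin{proof}
The members of $\cI\cap\cF$ are null. Hence $\bar\PP$ is well defined and countably additive, its null sets are the members of $\cI$, and $\bar\cF_t\cap\cF=\cF_t$. By approximation with simple functions, every $\bar\cF$-measurable function into $[0,\infty]$ agrees with an $\cF$-measurable one outside a member of $\cI$. The other assertions follow by passing to $\cF$-measurable representatives and using $\bar\cF_t\cap\cF=\cF_t$.
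\end{proof}

\begin{lemma}\label{lem:cover}
If \eqref{eq:cov} holds, no event of positive probability in a Stone space is covered by $\kappa$ null sets.
\end{lemma}

\begin{proof}
Let $C\ne\emptyset$ be clopen and let $N_\alpha$, $\alpha<\kappa$, be null. By (S2) there are clopen sets $C_{\alpha,n}\subset C\setminus N_\alpha$ such that $\bigcup_nC_{\alpha,n}$ has full measure in $C$. By Maharam's theorem, a probability algebra with at most $\kappa$ generators embeds, with measures preserved, in the measure algebra of $\{0,1\}^\kappa$ \cite[\S332]{Fre}. Apply this to the algebra generated by the $C_{\alpha,n}$ under $\PP(\,\cdot\mid C)$, and let $B_{\alpha,n}$ represent the image of $C_{\alpha,n}$.

By \eqref{eq:cov}, some $z$ lies in every $\bigcup_nB_{\alpha,n}$ and in no finite intersection of sets $B_{\alpha,n}$ that is null. Choose $n(\alpha)$ with $z\in B_{\alpha,n(\alpha)}$. The compact sets $C_{\alpha,n(\alpha)}$ then have the finite intersection property. A common point lies in $C\setminus\bigcup_\alpha N_\alpha$.
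\end{proof}

\subsection{A differentiation lemma}

The following lemma is used in Step 4 of the proof of Theorem~\ref{thm:main}. There it is essential that the exceptional set does not depend on $\theta$.

\begin{lemma}\label{lem:boxes}
Let $T_1,\dots,T_n$ be real random variables and $C$ an event. For almost every $\omega_0\in C$ there is a set $\cA\subset\{1,\dots,n\}$ such that, with $t_k:=T_k(\omega_0)$, the following holds. For every $\theta:(0,1)\to\R_+$ with $\theta(0+)=0$ and every $\varepsilon\in(0,1)$, there are intervals $I_k=[a_k,b_k]\ni t_k$ of lengths $\delta_k\in(0,\varepsilon)$, with $b_k=t_k$ for $k\notin\cA$, such that
\[
\PP(C\cap B_n)>\sum_{k\notin\cA}\theta(\delta_k)\,\PP(B_k)+\sum_{k\in\cA}\theta(\delta_k)\,\PP(B_{k-1}).
\]
Here $B_k:=\{T_i\in I_i\text{ for }i\le k\}$ and $B_0:=\Omega$.
\end{lemma}

\begin{proof}
We start with a one-sided differentiation theorem. Let $\mu$ be a probability measure on $\R$ and $h$ a bounded Borel function. For $\mu$-almost every $s$ which is not an atom, the intervals $[s-\delta,s]$ have positive measure, and the $\mu$-averages of $h$ over them tend to $h(s)$ as $\delta\downarrow0$. To see this, let $Q$ be the left continuous quantile function of $\mu$. If $s=Q(u)$ is not an atom, then $Q^{-1}([s-\delta,s])$ is an interval with right endpoint $u$, whose length is positive and tends to $0$. So the assertion is Lebesgue's differentiation theorem for $h\circ Q$.

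For $0\le k\le n$, let $\pi_k$ be a regular conditional law of $(T_{k+1},\dots,T_n,1_C)$ given $T_1=t_1,\dots,T_k=t_k$. It is a probability measure on $\R^{n-k}\times\{0,1\}$. Let $\mu_k$ be the first marginal of $\pi_{k-1}$, and put
\[
\cA:=\{k:\mu_k(\{t_k\})>0\},\qquad
J_k(\delta):=\begin{cases}[t_k-\delta/2,\,t_k+\delta/2],&k\in\cA,\\ [t_k-\delta,\,t_k],&k\notin\cA.\end{cases}
\]
For almost every $\omega_0\in C$ we have $\pi_n(\{1\})>0$. We also have, for all $k$, that $\mu_k(J_k(\delta))>0$ for $\delta>0$ and
\begin{equation}\label{eq:weak}
\frac{\pi_{k-1}(J_k(\delta)\times\,\cdot\,)}{\mu_k(J_k(\delta))}\longrightarrow\pi_k\qquad\text{weakly as }\delta\downarrow0 .
\end{equation}
Indeed, for almost every $(t_1,\dots,t_{k-1})$, the kernel $t_k\mapsto\pi_k$ disintegrates $\pi_{k-1}$ over $\mu_k$. At atoms of $\mu_k$, \eqref{eq:weak} is then immediate. At almost every other point it follows from the first paragraph, applied to a countable convergence determining class. The set of $(t_1,\dots,t_k)$ where \eqref{eq:weak} holds is Borel, since by right continuity in $\delta$ it suffices to consider rational $\delta$. So Fubini's theorem applies.

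Fix such an $\omega_0$, and fix $\theta$ and $\varepsilon$. We choose the intervals $I_k=J_k(\delta_k)$ in the order $k=n,\dots,1$. Along with them we define bounded non-negative functions $u_k,v_k$ on $\R^{n-k}\times\{0,1\}$ by $u_n(c):=c$, $v_n:=0$ and
\begin{align*}
u_{k-1}(s,y)&:=1_{(a_k,b_k)}(s)\,u_k(y),\\
v_{k-1}(s,y)&:=1_{I_k}(s)\,v_k(y)+\theta(\delta_k)\cdot\begin{cases}1,&k\in\cA,\\ 1_{I_k}(s),&k\notin\cA.\end{cases}
\end{align*}
Each $u_k$ is lower semicontinuous and each $v_k$ is upper semicontinuous. We make the choices so that
\[
\Delta_k:=\int(u_k-v_k)\,d\pi_k>0 .
\]
This holds for $k=n$. Suppose it holds for $k$. Let $\delta_k\downarrow0$ through values for which neither endpoint of $I_k$ is an atom of $\mu_k$; this excludes only countably many values. The last term of $v_{k-1}$ contributes to $\Delta_{k-1}/\mu_k(I_k)$ an amount of absolute value $\theta(\delta_k)$ if $k\notin\cA$, and at most $\theta(\delta_k)/\mu_k(\{t_k\})$ if $k\in\cA$. Both tend to $0$. By \eqref{eq:weak} and the portmanteau theorem,
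\[
\liminf\frac{\Delta_{k-1}}{\mu_k(I_k)}\ge\Delta_k>0 .
\]
So some $\delta_k<\varepsilon$ gives $\Delta_{k-1}>0$.

Finally, $\int u_0\,d\pi_0\le\PP(C\cap B_n)$, and $\int v_0\,d\pi_0$ is the right hand side of the asserted inequality. Thus $\Delta_0>0$ proves the lemma.
\end{proof}

\end{document}
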